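# PLURISUBHARMONIC DOMINATION WITHOUT A BASIS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega$ be an open subset of a complex Banach space $X$. Plurisubharmonic domination is said to be possible in $\Omega$ when every locally bounded $u:\Omega\to\mathbb R$ lies below some continuous plurisubharmonic $w:\Omega\to\mathbb R$. If $w$ can always be chosen as the norm of a holomorphic map into a Banach space, one speaks of holomorphic domination.

Both notions are due to Lempert [L], who established them for pseudoconvex $\Omega$ when $X$ has an unconditional basis. Patyi obtained holomorphic domination for convex $\Omega$ in any separable space in [P1]. His Theorem 1.1 in [P2] states that plurisubharmonic domination is possible in two cases: when $X$ has a Schauder basis and $\Omega$ is pseudoconvex, and when $X$ is separable and $\Omega$ is convex. Later, in [P3], he proved holomorphic domination for pseudoconvex $\Omega$ in separable spaces with the bounded approximation property.

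This note gives a short proof of the theorem of [P2] by writing down a formula for $w$. The formula makes no use of a basis, so it proves more.

**Theorem 1.1.** *Let $X$ be a separable complex Banach space, $\Omega\subset X$ pseudoconvex and open, and $u:\Omega\to\mathbb R$ locally bounded above. Then there is a continuous plurisubharmonic $w:\Omega\to\mathbb R$ with $u<w$.*

A space with a Schauder basis is separable, and a convex open set is pseudoconvex, so both cases of [P2, Theorem 1.1] are included. General pseudoconvex sets in separable spaces are left open in [P2], where the question is reduced to extending pseudoconvex sets from a subspace to the ambient space. We do not need such an extension, and we know of no earlier proof in this generality.

The proof in [P2] exhausts $\Omega$ by the two families of ball bundles of [L], and separates these bundles using holomorphic convexity in finite dimensions. It then settles $\Omega=X$ by an argument with shrinking balls, reaches general $\Omega$ by inductive gluing, and treats the convex case by embedding $X$ in $C[0,1]$. Here we use a single explicit sequence of plurisubharmonic functions $f_n$, which decreases to $-\infty$ and does so uniformly only on relatively compact subsets of $\Omega$. A finite combination of the $f_n$ dominates $u$ at a given point, and $w$ is the supremum of these combinations and $0$. The main step is to show that on each compact set only finitely many of them matter.

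Several ingredients have earlier sources. The quantities entering $f_n$ are basis-free versions of those that define Lempert's ball bundles; see [L, Section 3] and [P2, (2.3), (2.5)]. The contradiction with local boundedness in Proposition 3.1 is the counterpart of his argument with shrinking balls. Proposition 2.1(b) is a form of the classical compactness criterion in Banach spaces. Describing a compact set by one integer for each scale is familiar from the proof of Ulam's theorem on tightness of measures, and sums with weights $2^{-k}$ are a standard device in the theory of polar sets.

For spaces with a Schauder basis, plurisubharmonic domination and [LP] yield Cartan's Theorems A and B for cohesive sheaves; see [P2, Theorem 1.2]. That deduction makes its own use of the basis. We claim neither it nor holomorphic domination for all separable spaces.

We need only the following background, for which see [M, Sections 34 and 37]. A continuous $v:\Omega\to\mathbb R$ is plurisubharmonic if
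$$
v(a)\le\frac1{2\pi}\int_0^{2\pi}v(a+e^{i\theta}b)\,d\theta \tag{1.1}
$$
whenever the disc $\{a+\lambda b:|\lambda|\le1\}$ lies in $\Omega$. Finite sums, positive multiples and finite maxima preserve this property. The set $\Omega$ is pseudoconvex if $\Omega=X$ or if $-\log\operatorname{dist}(\cdot\,,X\setminus\Omega)$ is plurisubharmonic on $\Omega$. Equivalently, $\Omega\cap Y$ is pseudoconvex in $Y$ for each finite dimensional subspace $Y\subset X$.

## 2. Detecting compact sets

From now on $X$, $\Omega$ and $u$ are as in Theorem 1.1. Put $d(x)=\min\{1,\operatorname{dist}(x,X\setminus\Omega)\}$, with $d=1$ if $\Omega=X$. Then $-\log d$ is continuous and plurisubharmonic on $\Omega$. Choose finite dimensional complex subspaces $E_1\subset E_2\subset\cdots$ whose union is dense in $X$, and define
$$
f_n(x)=\log\Big(\operatorname{dist}(x,E_n)+\frac{1+\|x\|}{n}\Big)-\log d(x),\qquad x\in\Omega,\quad n=1,2,\dots. \tag{2.1}
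$$

**Proposition 2.1.** (a) *The $f_n$ are continuous and plurisubharmonic, and $f_1\ge0$. As $n\to\infty$ they decrease to $-\infty$, uniformly on compact subsets of $\Omega$.*

(b) *If $f_n\to-\infty$ uniformly on a set $A\subset\Omega$, then $A$ lies in a compact subset of $\Omega$.*

*Proof.* (a) The first term in (2.1) is $\log p(x,1)$, where
$$p(x,t)=\operatorname{dist}(x,E_n)+\frac{|t|+\|x\|}{n}$$
is a continuous norm on $X\oplus\mathbb C$. By the Hahn–Banach theorem, $\log p(x,1)$ is the supremum of $\log|l(x,1)|$ over the complex linear forms $l$ with $|l|\le p$. Each of these functions satisfies (1.1), hence so does their supremum. Thus $f_n$ is continuous and plurisubharmonic.

It is clear from (2.1) that $f_1\ge0$. Since $\operatorname{dist}(x,E_n)$ decreases to $0$, the values $f_n(x)$ decrease to $-\infty$. For each real $c$ the open sets $\{f_n<c\}$ therefore increase and cover $\Omega$, so they eventually contain any given compact subset.

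(b) Given $\varepsilon>0$, choose $n$ with $f_n<\log\varepsilon$ on $A$. Then
$$
\operatorname{dist}(x,E_n)+\frac{1+\|x\|}{n}<\varepsilon\, d(x)\le\varepsilon,\qquad x\in A. \tag{2.2}
$$
So every point of $A$ is within $\varepsilon$ of the compact ball $\{e\in E_n:\|e\|\le(n+1)\varepsilon\}$, and finitely many balls of radius $2\varepsilon$ cover $A$. As $\varepsilon$ is arbitrary and $X$ is complete, the closure of $A$ in $X$ is compact. This closure lies in $\Omega$, because (2.2) also gives $d>1/(n\varepsilon)$ on $A$. ∎

## 3. Domination at a point

For $y\in\Omega$, let $m(y)$ be the least positive integer greater than $u(y)$, and put
$$
n_k(y)=\max\{n\ge1: f_n(y)\ge-k\},\qquad k=1,2,\dots. \tag{3.1}
$$
The maximum exists because $f_1(y)\ge0$ and $f_n(y)\to-\infty$. Define a continuous plurisubharmonic function $w_y$ on $\Omega$ by
$$
w_y(x)=m(y)\Big(3+\sum_{k=1}^{m(y)}2^{-k}f_{n_k(y)}(x)\Big). \tag{3.2}
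$$
Since $f_{n_k(y)}(y)\ge-k$ and $\sum_{k\ge1}k2^{-k}=2$, we have
$$
w_y(y)\ge m(y)>u(y). \tag{3.3}
$$

The function $w_y$ depends on $y$ only through the finite list of integers $m(y),n_1(y),\dots,n_{m(y)}(y)$. Different points may thus give the same function.

**Proposition 3.1.** *Let $K\subset\Omega$ be compact and nonempty, and let $S$ be the set of $y\in\Omega$ such that $w_y$ is positive somewhere on $K$. Then the set of functions $\{w_y:y\in S\}$ is finite.*

*Proof.* Let $C=\max_K f_1\ge0$, so that $f_n\le C$ on $K$ for all $n$. By Proposition 2.1(a), for each $k$ there is an integer $N_k$ with
$$
f_n\le-2^k(3+C)\quad\text{on }K,\qquad n\ge N_k .
$$
Suppose $y\in S$ and $k\le m(y)$, and take $x\in K$ with $w_y(x)>0$. The terms of the sum in (3.2) other than the $k$th add up to at most $C$. Hence $0<3+C+2^{-k}f_{n_k(y)}(x)$, and the choice of $N_k$ forces
$$
n_k(y)<N_k\qquad\text{whenever } y\in S\text{ and } k\le m(y). \tag{3.4}
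$$

It now suffices to show that $m$ is bounded on $S$, since (3.4) then leaves only finitely many possible lists. Suppose instead that there are $y_1,y_2,\ldots\in S$ with $m(y_j)\ge j$. By (3.1) and (3.4), for every $k$,
$$
f_n(y_j)<-k\qquad\text{if } n\ge N_k\text{ and } j\ge k .
$$
For $n$ large enough the same inequality also holds for the finitely many $j<k$. Thus $f_n\to-\infty$ uniformly on $\{y_1,y_2,\dots\}$. By Proposition 2.1(b) the $y_j$ lie in a compact subset of $\Omega$, and on a compact set $u$ is bounded above. This contradicts $m(y_j)\to\infty$. ∎

## 4. Domination in $\Omega$

*Proof of Theorem 1.1.* Set
$$
w(x)=\max\Big\{0,\ \sup_{y\in\Omega}w_y(x)\Big\},\qquad x\in\Omega .
$$
By Proposition 3.1, on each compact $K\subset\Omega$ the function $w$ agrees with the maximum of $0$ and finitely many of the $w_y$. That maximum is a continuous plurisubharmonic function on $\Omega$.

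Taking $K$ to be a point shows that $w$ is finite. Taking $K$ to be a convergent sequence together with its limit shows that $w$ is continuous. Taking $K$ to be a disc $\{a+\lambda b:|\lambda|\le1\}\subset\Omega$ shows that $w$ satisfies (1.1), so $w$ is plurisubharmonic. Finally, (3.3) gives $w(y)\ge w_y(y)>u(y)$ for every $y\in\Omega$. ∎
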